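\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathfrak B}
\newcommand{\Gm}{\Gamma}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The number of moduli of pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many parameters a family of pointed Hopf algebras of dimension $2^n$ can have, in characteristic zero, for all large $n$ and with no restriction on the group of group-likes. The number is given by an explicit formula and equals $n^2/2-n\log_2n+O(n)$. It is attained only by liftings of exterior algebras. In odd dimension $d$, the number of parameters is at most an absolute constant times the number of prime factors of $d$, counted with multiplicity.
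\end{abstract}
\maketitle

\section{Introduction}

Kaplansky's tenth conjecture predicted finitely many Hopf algebras of each dimension. It was refuted in \cite{AS,BDG,Ge}. Gra\~na \cite{G1} then classified the pointed Hopf algebras of dimension $32$ and found one-parameter families among them. These families were studied further in \cite{EG}.

Much is now known about the structure of pointed Hopf algebras. Liftings over abelian groups are described in \cite{AGI}, and those of the large non abelian families in \cite{ALS}. Generation in degree one has been proved for all groups \cite{ASC}. These results leave open how large the failure of Kaplansky's conjecture is: how many parameters are needed in a given dimension? We know of no earlier determination of this number, or of its growth, for a series of dimensions in which it is unbounded.

Let $\mu(d)$ be the number of moduli of pointed Hopf algebras of dimension $d$ (see \ref{ss:def}). For $j\ge2$ and $a\ge0$ put
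\[
q(j,a)=\min\Big\{\sum_{i=1}^{2^{j-2}}\big\lceil 3u_i^2/4\big\rceil\ \Big|\ u_i\in\mathbb Z_{\ge0},\ \sum_i u_i=a\Big\},
\]
\[
\varphi(j,a)=\binom{a+1}2-q(j,a),\qquad F(n)=\max_{2\le j\le n}\varphi(j,n-j).
\]
The values of $F(n)$ for $n=5,\dots,12$ are $1,2,4,6,9,13,18,24$. Let $\Omega(d)$ be the number of prime factors of $d$, counted with multiplicity. We prove the following.

\begin{thm}\label{main}
Let the base field be algebraically closed of characteristic $0$.
\begin{enumerate}
\item $\mu(2^n)\ge F(n)$ for all $n\ge2$, and $\mu(2^n)=F(n)$ for all sufficiently large $n$. In particular
\[
\mu(2^n)=\tfrac12n^2-n\log_2n+O(n).
\]
\item For large $n$, a pointed Hopf algebra of dimension $2^n$ that depends on $F(n)$ parameters is a lifting of an exterior algebra, on whose generators the group acts by a single character of order $2$.
\item There is an absolute constant $C$ such that $\mu(d)\le C\,\Omega(d)$ for all odd $d$. For every odd prime $p$ we have $\mu(p^n)\ge\lfloor n/4\rfloor$.
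\end{enumerate}
\end{thm}

Thus the growth is quadratic at the prime $2$ and linear at the odd primes. The families over $C_8$ in \cite{G1} are the first members of the series that is eventually the largest.

We do not obtain an explicit threshold in (1), so the listed values of $F$ are proved only to be lower bounds. We also say nothing about non pointed Hopf algebras, or about even dimensions that are not powers of $2$.

\subsection{Definitions and conventions}\label{ss:def}
The field $\kk$ is algebraically closed of characteristic $0$, and $K$ is an algebraically closed extension of $\kk$. For a Hopf algebra $A$ over $K$, let $t(A)$ be the least value of $\trdeg_\kk L$, where $L$ runs over the algebraically closed intermediate fields over which $A$ can be defined. We say that $A$ \emph{depends on $t(A)$ parameters}, and we set
\[
\mu(d)=\max\{t(A)\mid A\text{ pointed of dimension }d\text{ over some }K\}.
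\]
Geometrically, this is the largest dimension of a family in which each isomorphism class occurs finitely often. All transcendence degrees below are over $\kk$.

Let $G$ be a finite group. A YD-module over $G$ is a graded $G$-module $V=\bigoplus_gV_g$ with $h\cdot V_g=V_{hgh^{-1}}$. Its braiding is $c(x\otimes y)=g\cdot y\otimes x$ for $x\in V_g$, and $\supp V=\{g\mid V_g\neq0\}$. The simple YD-modules are induced from irreducible representations of centralizers, so all YD-modules are defined over $\kk$.

The Nichols algebra of $V$ is $\B(V)=T(V)/J$, and $\Rel(V)=J/(VJ+JV)$ is its space of minimal relations. Two submodules $U,U'$ \emph{centralize} each other if $c^2=\id$ on $U\otimes U'$.

The \emph{twist} is the map $x\mapsto g\cdot x$ for $x\in V_g$. It commutes with morphisms, and acts on a simple module $U$ by a scalar $\vartheta_U$. If $\dim\B(U)<\infty$ then $\vartheta_U\ne1$, since otherwise a homogeneous element would generate a polynomial algebra.

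\subsection{The lifting method}
Let $A$ be a finite dimensional pointed Hopf algebra over $K$, with group $G$ and infinitesimal braiding $V$. An equivariant choice of skew-primitive elements \cite[\S2]{G1} gives a Hopf algebra map
\[
\pi:T(V)\#KG\to A,\qquad \Delta(x)=x\otimes1+g\otimes x\quad(x\in V_g).
\]
We use the following theorem in both of its dual forms. The case of abelian groups is due to Angiono \cite{A}.

\begin{thm}[\cite{ASC}]\label{gen}
We have $\gr A\simeq\B(V)\#KG$, and hence $\pi$ is onto. Equivalently, every finite dimensional pre-Nichols algebra over a finite group is a Nichols algebra.
\end{thm}

We shall not compute the liftings of $\B(V)\#KG$. We only bound the number of scalars on which they depend.

\subsection{Contents}
Section \ref{s2} extracts some estimates from the classification of Nichols algebras. Section \ref{s3} counts the parameters of a lifting, and Section \ref{s4} treats odd dimensions. In Section \ref{s5} we construct the large families of dimension $2^n$. In Section \ref{s6} we show that no family is larger.

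\section{The Nichols algebras involved}\label{s2}

Let $V$ be a YD-module over $G$ with $\dim\B(V)<\infty$, and let $\Gm$ be the normal subgroup generated by $\supp V$. Write $V$ as a direct sum of simple YD-modules over $\Gm$. Call two summands \emph{neighbours} if they do not centralize each other.

If $U,U'$ centralize each other, $x\in U_g$ and $y\in U'_h$ are nonzero, then
\begin{equation}\label{cent}
gh=hg,\qquad h\cdot x\otimes g\cdot y=x\otimes y .
\end{equation}
In particular $h$ acts on $U_g$ by a scalar. Hence a simple summand that centralizes all of $V$ is one-dimensional, with braiding $-1$. Let $V^0$ be the sum of these summands. Group the remaining ones into connected components for the relation of being neighbours:
\begin{equation}\label{dec}
V=V^0\oplus V^1\oplus\dots\oplus V^s .
\end{equation}

Isomorphic summands outside $V^0$ lie in the same component. So \eqref{dec} is canonical: $G$ preserves $V^0$ and permutes $V^1,\dots,V^s$. Let $\Gm_i$ be the subgroup generated by $\supp V^i$. By \eqref{cent}, $V^i$ has the same YD-submodules over $\Gm_i$ as over $\Gm$.

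By \cite{G2}, $\B(V)$ is the braided tensor product of the $\B(V^i)$. Thus $\dim\B(V^0)=2^{\dim V^0}$, and the ideal of relations of $\B(V)$ is generated by those of $\B(V^1),\dots,\B(V^s)$ together with $(1-c)D$, where
\[
D=(V^0\otimes V^0)\oplus\bigoplus_{i\ne l}V^i\otimes V^l\qquad(0\le i,l\le s).
\]
We put $r_i=\Omega(\dim\B(V^i))$.

\begin{prop}\label{class}
There is an absolute constant $C_0$ with the following property. If $\Gm$ is nilpotent and $1\le i\le s$, then:
\begin{enumerate}
\item each simple summand of $V^i$ has at most $C_0$ neighbours;
\item $\dim\Rel(V^i)\le C_0r_i$;
\item $\dim V^i\le r_i$, and $\dim V^i\le\frac23r_i$ if $\Gm$ is a $2$-group;
\item $\Gm_i$ is abelian if $|\Gm|$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\Gm_i$ is abelian. Then $V^i$ is of diagonal type with a connected diagram, say on $\theta$ vertices. The diagrams in Heckenberger's list \cite{H} have bounded valency, which is (1).

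The dimension of $\B(V^i)$ is a product of integers $\ge2$, one for each positive root. Each pair of vertices, distinct or not, gives a root supported on a shortest path between them. So $r_i\ge\theta(\theta+1)/2$. This gives (3), except when $\theta=1$ and $\Gm$ is a $2$-group. In that case the braiding is not $-1$, so $r_i\ge2$.

Angiono's presentation \cite[Thm.~3.1]{A} consists of:
\begin{itemize}
\item powers of root vectors, at most one for each root;
\item commutation relations for pairs of vertices that are not joined;
\item a bounded number of relations for each connected set of at most four vertices.
\end{itemize}
There are $O(r_i+\theta^2)=O(r_i)$ of these, which is (2).

Suppose now that $\Gm_i$ is not abelian. A nilpotent group generated by one conjugacy class is cyclic, so $V^i$ has at least two simple summands. The classification of Heckenberger and Vendramin \cite{HV1,HV2} therefore applies. In each of its cases with a nilpotent group there is a conjugacy class of size $2$, which proves (4).

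With two or three summands, the nilpotent cases have $(\dim V^i,\dim\B(V^i))$ equal to $(4,2^6)$, $(6,2^{18})$, $(6,2^{12})$ or $(5,2^{15})$. For these, (1)--(3) are clear.

With four or more summands, the graph of neighbours is a Dynkin diagram. By \cite{ALS}, $\B(V^i)$ is then a twist by a group $2$-cocycle of a folded Nichols algebra. As a graded algebra, the latter is a Nichols algebra of Cartan type $X$ or $X\times X$ at $-1$, where $X$ is connected, simply laced and of rank $\ge2$. Twisting changes neither the Hilbert series nor the number of minimal relations. So (2) and (3) follow from the diagonal case.
\end{proof}

\section{The parameters of a lifting}\label{s3}

Let $A$, $G$, $V$, $\pi$ be as in the introduction, and assume that $\Gm$ is nilpotent. We identify $V$ with $\pi(V)$.

\begin{lem}\label{sub}
Let $U\subseteq V$ be a YD-submodule over $\Gm$, and let $A_U$ be the subalgebra generated by $\Gm$ and $U$. Filter $A_U$ by length of words in $U$. Then $\gr A_U=\B(U)\#K\Gm$, and the $(g,1)$-skew-primitive elements of $A_U$ form the space $K(1-g)+U_g$.
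\end{lem}

\begin{proof}
The filtration is a Hopf filtration. Its graded algebra is a quotient of $T(U)\#K\Gm$, and the quotient map is injective in degrees $0$ and $1$. Hence it is $R\#K\Gm$ with $R$ a finite dimensional pre-Nichols algebra of $U$. By Theorem \ref{gen}, $R=\B(U)$.

The leading term of a skew-primitive element is skew-primitive, so it has degree at most $1$. The last assertion follows.
\end{proof}

We first deal with the relations inside a component. The induction on the degree is the usual one in the lifting method.

\begin{lem}\label{inner}
There is an absolute constant $C_1$ such that, for $i\ge1$, the kernel $I$ of $T(V^i)\#K\Gm\to A$ is defined over a field of transcendence degree at most $C_1r_i$.
\end{lem}

\begin{proof}
Write $U=V^i$ and $\B(U)=T(U)/J$. Let $T_m$ be the part of $T(U)\#K\Gm$ of degree $\le m$, and let $I_m=I\cap T_m$. By Lemma \ref{sub}, $\gr I=J\#K\Gm$ and $I_1=0$. For $m\geq 2$ choose, over $\kk$, a YD-complement $R_m$ to $UJ+JU$ in the degree $m$ part of $J$.

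Suppose that $I_{m-1}$ is defined over $L$. The restriction of $\pi$ is a map $u:R_m\to T_{m-1}/I_{m-1}$. For $x\in R_m$ of degree $g\in\Gm$ we have
\[
\Delta(x)=x\otimes1+g\otimes x+\Delta'(x),\qquad \Delta'(x)\in T_{m-1}\otimes T_{m-1}.
\]
So $u$ is $\Gm$-equivariant and satisfies
\[
\Delta u(x)-u(x)\otimes1-g\otimes u(x)=\Delta'(x)\quad\text{in }(T_{m-1}/I_{m-1})^{\otimes2}.
\]
These conditions are linear equations for $u$ with coefficients in $L$.

By Lemma \ref{sub}, a solution of the associated homogeneous system has the form $x\mapsto\alpha(x)(1-g)+v(x)$, where $\alpha\in R_m^*$ and $v:R_m\to U$ is a morphism of YD-modules. Each simple module occurs in $U$ at most $C_0+1$ times. Indeed, if $U$ is not simple, any summand has a neighbour $U'$, and each copy of that summand is $U'$ or a neighbour of $U'$. So $u$ lies in an affine space defined over $L$, of dimension at most $(C_0+2)\dim R_m$.

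Comparing leading terms, $I_m$ is spanned by $I_{m-1}$, $UI_{m-1}$, $I_{m-1}U$ and the elements $(x-\tilde u(x))h$. Here $x\in R_m$, $h\in\Gm$, and $\tilde u$ lifts $u$ to $T_{m-1}$. Passing from $m-1$ to $m$ therefore raises the transcendence degree by at most $(C_0+2)\dim R_m$. Now sum over $m$ and use Proposition \ref{class}(2).
\end{proof}

The remaining relations are governed by one bilinear form.

\begin{lem}\label{form}
There is a $G$-invariant bilinear form $\lambda$ on $V$, vanishing on $V^i\otimes V^i$ for $i\ge1$, with the following properties.
\begin{enumerate}
\item If $x\in V_g$, $y\in V_h$ and $x\otimes y\in D$, then in $A$
\[
xy-(g\cdot y)x=\lambda(x,y)(1-gh),
\]
and $\lambda(x,y)=0$ when $gh=1$.
\item If the twist acts on $x$ by $\vartheta$, then $\lambda(y,x)=-\vartheta\,\lambda(x,y)$ for all $y$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x\in U$ and $y\in U'$, where $U,U'$ are simple YD-modules over $\Gm$ that centralize each other. Then $xy-(g\cdot y)x$ is $(gh,1)$-skew-primitive. By Lemma \ref{sub} it equals $\lambda(x,y)(1-gh)+v(x\otimes y)$, where $v:U\otimes U'\to U+U'$ is a morphism of YD-modules.

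By \eqref{cent}, the twist of $U\otimes U'$ is $\vartheta_U\vartheta_{U'}$. This differs from both $\vartheta_U$ and $\vartheta_{U'}$, so $v=0$.

Put $\lambda(x,y)=0$ when $gh=1$, and extend $\lambda$ by zero to the spaces $V^i\otimes V^i$, $i\geq1$. Conjugating the relation by $G$ shows that $\lambda$ is invariant. Since $c^2=\id$ on $D$, we have $\lambda\circ c=-\lambda$ there. Therefore
\[
-\lambda(x,y)=\lambda(g\cdot y,x)=\lambda(y,g^{-1}\cdot x)=\vartheta^{-1}\lambda(y,x).\qedhere
\]
\end{proof}

\begin{prop}\label{count}
If $\lambda$ is defined over $L$, then $t(A)\le\trdeg L+C_1\sum_{i\ge1}r_i$.
\end{prop}

\begin{proof}
Consider the ideal of $T(V)\#KG$ generated by the kernels of Lemma \ref{inner} and the relations of Lemma \ref{form}(1). Its leading terms include generators of the ideal defining $\B(V)$. So the quotient has dimension at most $|G|\dim\B(V)=\dim A$, and the ideal is $\ker\pi$. It is defined over the compositum of $L$ and the fields of Lemma \ref{inner}.
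\end{proof}

\section{Odd dimension}\label{s4}

We prove Theorem \ref{main}(3). Let $\dim A=d$ be odd. By \cite{AHV}, a YD-module over a group of odd order with finite dimensional Nichols algebra is of diagonal type. So the elements of $\supp V$ act on $V$ by commuting operators. Their commutators then act trivially on $V$, and hence commute with $\supp V$. Thus $\Gm$ is nilpotent. By Proposition \ref{class}(4) and \eqref{cent}, it is abelian. Also $V^0=0$.

Choose a basis $x_1,\dots,x_\theta$ of $V$, where $x_i$ has degree $g_i$ and $\Gm$ acts on it by a character $\chi_i$. Put $q_i=\chi_i(g_i)$.

If $\lambda(x_i,x_l)\ne0$, then $\chi_l=\chi_i^{-1}$, and \eqref{cent} gives $q_l=q_i^{-1}$. For two such indices $l,l'$ we get
\[
\chi_{l'}(g_l)\chi_l(g_{l'})=q_lq_{l'}=q_i^{-2}\ne1,
\]
so $x_l$ and $x_{l'}$ are neighbours. By Proposition \ref{class}(1), $\lambda$ has at most $(C_0+1)\theta$ nonzero entries. Since $\theta\le\sum r_i\le\Omega(d)$, Proposition \ref{count} gives
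\[
t(A)\le(C_0+C_1+1)\,\Omega(d).
\]

For the lower bound, let $q$ have order $p$. We use the Hopf algebra of dimension $p^4$ from \cite{AS} that is generated by a group-like $g$ of order $p^2$ and $(g,1)$-skew-primitive elements $x,y$, with
\[
gx=qxg,\quad gy=q^{-1}yg,\quad x^p=y^p=1-g^p,\quad xy-q^{-1}yx=\nu(1-g^2).
\]
Take the tensor product of $\lfloor n/4\rfloor$ copies, with algebraically independent values of $\nu$, and of a group algebra that makes the dimension $p^n$.

Each copy of $x$ or $y$ is determined up to a scalar by its degree and its character. The power relation fixes this scalar up to a root of unity. So all the values $\nu$ belong to any algebraically closed field of definition. This proves $\mu(p^n)\ge\lfloor n/4\rfloor$. \qed

\section{Liftings of exterior algebras}\label{s5}

Let $|G|=2^j$ with $j\ge2$, and let $\chi$ be a character of order $2$. Let $W=\bigoplus_gW_g$ be a YD-module on which $G$ acts by $\chi$, supported on central elements $g$ with $\chi(g)=-1$. Then $\B(W)$ is an exterior algebra. Put
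\[
m_g=\dim W_g,\qquad a=\dim W,\qquad \bG=\prod_g\GL(W_g).
\]
Let $\Lambda$ be the space of symmetric forms on $W$ that vanish on every $W_g\otimes W_{g^{-1}}$. Then
\begin{multline}\label{dim}
\dim\Lambda-\dim\bG=\binom{a+1}2-\sum_{\{g,g^{-1}\},\ g^2\ne1}\big(m_g^2+m_gm_{g^{-1}}+m_{g^{-1}}^2\big)\\
-\sum_{g^2=1}\frac{3m_g^2+m_g}2 .
\end{multline}

\begin{lem}\label{opt}
\begin{enumerate}
\item $\dim\Lambda-\dim\bG\le\varphi(j,a)$. For $G$ cyclic, equality holds for a suitable choice of the $m_g$.
\item $\varphi(j,a+b)\ge\varphi(j,a)+(1-6/2^j)\,ab$ for $j\ge3$ and $b\geq0$.
\item $F(n)=\frac12n^2-n\log_2n+O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Divide the $2^{j-1}$ elements of $\chi^{-1}(-1)$ into $2^{j-2}$ pairs: pair $g$ with $g^{-1}$ if $g^2\neq1$, and pair the involutions arbitrarily. We have
\[
\tfrac12(3x^2+x)+\tfrac12(3y^2+y)\ge x^2+xy+y^2,
\]
and the minimum of $x^2+xy+y^2$ over non negative integers with $x+y=u$ is $\lceil3u^2/4\rceil$. So \eqref{dim} gives the inequality. If $G$ is cyclic, then $\chi^{-1}(-1)$ contains no involutions, and the minimum is attained.

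(2) Increasing $u$ by $1$ increases $\lceil3u^2/4\rceil$ by at most $3u/2+1$. In an optimal partition of $a$, some $u_i$ is at most $a/2^{j-2}$. Hence
\[
\varphi(j,a+1)-\varphi(j,a)\ge(1-6/2^j)\,a .
\]
Iterate this inequality.

(3) For $j=\lceil\log_2n\rceil$ we have $q(j,n-j)=O(n)$, which gives the lower bound. The upper bound is immediate for $j\ge\log_2n$. Let $j=\log_2n-z$ with $z>0$. Convexity gives $q(j,a)\ge3a^2/2^j$, and $n-j\ge n/2$. So
\[
\varphi(j,n-j)\le\tfrac12n^2-n\log_2n+\big(z-\tfrac34\,2^z\big)n+O(n),
\]
and $z-\frac34 2^z$ is bounded above.
\end{proof}

\begin{exmp}\label{ex}
Let $G$ be cyclic and $\lambda\in\Lambda(K)$. Let $A_\lambda$ be generated by $G$ and $W$, with the elements of $W_g$ being $(g,1)$-skew-primitive, and with relations
\[
fx=\chi(f)xf,\qquad xy+yx=\lambda(x,y)(1-gh)\qquad(f\in G,\ x\in W_g,\ y\in W_h).
\]
This is a lifting of a quantum linear space, so it is a pointed Hopf algebra of dimension $2^{j+a}$ \cite{AS}. For $j=3$ and $a=2$ we recover the families over $C_8$ of \cite{G1}.
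\end{exmp}

\begin{prop}\label{lower}
$\mu(2^n)\ge F(n)$ for all $n\ge2$.
\end{prop}

\begin{proof}
Take $\lambda$ in Example \ref{ex} with algebraically independent coordinates. Suppose that $A_\lambda$ is defined over an algebraically closed field $L$.

The group-likes belong to the $L$-form. The space $W_g$ is the $\chi$-eigenspace in the space of $(g,1)$-skew-primitive elements, so it has a basis in the $L$-form. In these bases $\lambda$ has entries in $L$. Thus $\lambda\in\bG(K)\cdot\Lambda(L)$, and $\dim\Lambda\le\trdeg L+\dim\bG$. Now apply Lemma \ref{opt}(1).
\end{proof}

For an upper bound we must control all forms, including those with large stabilizers. We use the standard count of orbits by means of the variety of pairs $(\xi,\lambda)$ with $\xi\cdot\lambda=0$.

\begin{lem}\label{orbits}
Let $m=\max_gm_g$. Every $\lambda\in\Lambda(K)$ is conjugate under $\bG(K)$ to a form defined over a field $L$ with
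\begin{enumerate}
\item $\trdeg L\le(a^2-m^2)/2$ in all cases;
\item $\trdeg L\le\varphi(j,a)$ if $a\ge18m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Diagonalize the restriction of $\lambda$ to each $W_g$, with diagonal entries $0$ or $1$. At most $(a^2-\sum m_g^2)/2$ free entries remain.

(2) Let $Z=\{(\xi,\lambda')\in\Lie\bG\times\Lambda\mid\xi\cdot\lambda'=0\}$. We first show that $\dim Z\le\dim\Lambda$.

Take $\xi=(\xi_g)\neq0$ and put $R=\sum_g\rk\xi_g$. Call $g,h$ \emph{independent} if $h\ne g^{\pm1}$. For such a pair, let $\rho_{gh}$ be the rank of $\xi_g\otimes1+1\otimes\xi_h$ on $W_g\otimes W_h$. Let $S$ be the sum of the $\rho_{gh}$ over unordered independent pairs. Each such pair gives a direct summand $W_g^*\otimes W_h^*$ of $\Lambda$. So the kernel of $\xi$ on $\Lambda$ has codimension at least $S$.

For pairwise independent $g,h,l$, we have on $W_g\otimes W_h\otimes W_l$
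\[
2\xi_g=(\xi_g+\xi_h)+(\xi_g+\xi_l)-(\xi_h+\xi_l).
\]
Taking ranks,
\[
(\rk\xi_g)\,m_hm_l\le\rho_{gh}m_l+\rho_{gl}m_h+\rho_{hl}m_g .
\]
Summing over all ordered triples of this kind gives $R(a-2m)(a-4m)\le6aS$. Hence
\[
S\ge R(a-6m)/6\ge2mR .
\]
The elements $\xi$ with a given value of $R$ form a set of dimension at most $2mR$. So the corresponding part of $Z$ has dimension at most $\dim\Lambda$. The same holds for the part $\xi=0$, and the claim follows.

Now let $X\subseteq\Lambda$ be the smallest closed subvariety defined over $\kk$ that contains the orbit of $\lambda$. It is irreducible and $\bG$-stable. If $e$ is the maximal dimension of an orbit in $X$, then
\[
\dim X+\dim\bG-e\le\dim Z\le\dim\Lambda .
\]
Choose over $\kk$ a subvariety $Y\subseteq X$ of dimension $\dim X-e$, transversal to the orbit at a general point of $X$. Then $\bG\cdot Y$ contains a dense open subset of $X$ defined over $\kk$, and this subset meets the orbit of $\lambda$. So $\lambda$ is conjugate to a point of $Y(K)$. Finally,
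\[
\dim Y\le\dim\Lambda-\dim\bG\le\varphi(j,a)
\]
by Lemma \ref{opt}(1).
\end{proof}

\section{No family is larger}\label{s6}

We complete the proof of Theorem \ref{main}(1) and (2). Let $n$ tend to infinity, and for each $n$ let $A$ be a pointed Hopf algebra of dimension $2^n$ with $t(A)\ge F(n)$. Its group $G$ has order $2^j$ for some $j$, so Sections \ref{s2} and \ref{s3} apply. By Proposition \ref{class}(3),
\[
\dim V\le\dim V^0+\sum_{i\ge1}r_i=n-j .
\]

\subsection{One character dominates}
Decompose $V$ over $\kk$ into simple YD-modules over $G$. Decompose each of these further into irreducible $G$-modules, obtaining $V=\bigoplus_uE_u$. The twist is a scalar on each $E_u$.

By Lemma \ref{form}(2), $\lambda$ is determined by its restrictions to the $E_u\otimes E_v$ with $u\le v$. Each restriction depends on at most one scalar, and vanishes unless $E_v\simeq E_u^*$. Let $[V:E]$ denote the multiplicity of an irreducible $G$-module $E$ in $V$. Proposition \ref{count} gives
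\[
\tfrac12n^2-o(n^2)\le t(A)\le\tfrac12\sum_E[V:E]\,[V:E^*]+O(n).
\]
Since $\sum_E[V:E]\dim E\le n$, some $E$ has multiplicity $n-o(n)$. For large $n$ it must be one-dimensional. It must also be self-dual, since otherwise the sum above would be $o(n^2)$. So $E$ is a character $\chi$ with $\chi^2=1$, and $[V:\chi]=n-o(n)$.

\subsection{Almost all of $V$ generates an exterior algebra}
Let $W$ be the sum of the one-dimensional YD-submodules of $V^0$ over $G$ on which $G$ acts by $\chi$. Choose a YD-complement $V''$ to $W$ in $V^0$, and set
\[
V'=V''\oplus V^1\oplus\dots\oplus V^s,\qquad a=\dim W,\qquad b=\dim V''+\sum_{i\ge1}r_i .
\]
Then $n=j+a+b$ and $\dim V'\le b$.

By Frobenius reciprocity, a simple YD-module over $G$ contains $\chi$ at most once. The simple summands of $V''$ that contain $\chi$ have dimension at least $2$. Together with Proposition \ref{class}(3), this gives
\begin{equation}\label{gap}
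[V':\chi]\le\tfrac23\,b .
\end{equation}
Hence $n-o(n)=[V:\chi]\le a+\frac23b\le n-\frac13b$. It follows that
\[
b=o(n),\qquad a=n-o(n).
\]
In particular $W\ne0$, so $\chi$ has order $2$.

By Lemma \ref{form}, the restriction $\lambda_W$ of $\lambda$ to $W$ is symmetric and vanishes on the spaces $W_g\otimes W_{g^{-1}}$. If $j=1$, then $\lambda_W=0$, and the estimate \eqref{est} below, with $L=\kk$, gives $t(A)=o(n^2)$. So $j\ge2$ for large $n$, and $W$, $\lambda_W$ are as in Section \ref{s5}.

\subsection{The final count}
The group $\bG=\prod_g\GL(W_g)$ acts on $V$ by automorphisms of YD-modules, trivially on $V'$. Composing $\pi$ with an element of $\bG(K)$, we may replace $\lambda_W$ by any conjugate. Suppose that $\lambda_W$ is defined over $L$ after such a change.

By \eqref{gap}, the restriction of $\lambda$ to $W\otimes V'$ depends on at most $\frac23ab$ scalars. It determines the restriction to $V'\otimes W$. The restriction to $V'\otimes V'$ depends on at most $b(b+1)/2$ scalars. Proposition \ref{count} now gives, for large $n$,
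\begin{equation}\label{est}
t(A)\le\trdeg L+b\Big(\tfrac23a+\tfrac{b+1}2+C_1\Big)\le\trdeg L+\tfrac34\,ab .
\end{equation}

Apply \eqref{est} with the field of Lemma \ref{orbits}(1). We obtain
\[
\tfrac12n^2-o(n^2)\le\tfrac12(a^2-m^2)+o(n^2),
\]
so $m=\max_g m_g=o(n)$. Thus $a\ge18m$ for large $n$. Then $W$ has at least $18$ different degrees, all in $\chi^{-1}(-1)$, and so $j\ge6$.

We may therefore apply \eqref{est} with the field of Lemma \ref{orbits}(2). Using Lemma \ref{opt}(2) and $1-6/2^j>\frac9{10}$, we find
\[
t(A)\le\varphi(j,a)+\tfrac34\,ab\le\varphi(j,a+b)-\tfrac3{20}\,ab\le F(n)-\tfrac3{20}\,ab .
\]
Since $t(A)\ge F(n)$, this forces $t(A)=F(n)$ and $b=0$, that is, $V=W$. With Proposition \ref{lower} and Lemma \ref{opt}(3), this proves Theorem \ref{main}(1) and (2). \qed

\end{document}
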